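\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\area}{area}

\begin{document}

\begin{center}
{\bfseries An elementary proof of Korolev's asymptotic formula\\
for the second moment of Hickerson's function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\textbf{\S 1. Introduction.}
\vspace{0.3cm}

For a positive integer $d$, let $T(d)$ be the least period of the continued fraction of $\sqrt d$, with the convention that $T$ vanishes on squares. D.R.~Hickerson \cite{H} showed that $T(d)\leqslant g(d)$, where $g(d)$ counts the pairs of positive integers $m,q$ with
\[
|q-\sqrt d|<m<\sqrt d,\qquad q\mid d-m^{2}.
\]
F.~Battistoni, L.~Greni\'e and G.~Molteni \cite{BGM} proved that the sum
\[
W=W(x)=\sum_{d\leqslant x}g^{2}(d)
\]
has order $x^{2}$. This sharpened the bound of A.M.~Rockett and P.~Sz\"usz \cite{RS} for the size of the set $D(x;\alpha)$ of integers $x<d\leqslant 2x$ with $T(d)>\alpha\sqrt x$. M.A.~Korolev \cite{K} then obtained the formula
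\begin{equation}\label{kor}
W=c_{0}x^{2}+O\bigl(x^{2-1/54+\varepsilon}\bigr).
\end{equation}
His proof, the only one known to us, depends on the estimate of S.~Bettin and V.~Chandee \cite{BC} for trilinear forms with Kloosterman fractions.

In this note we prove (\ref{kor}) by counting lattice points in plane convex sets. The argument uses no exponential sums, and it gives a smaller remainder.

\medskip
\textsc{Theorem.} \emph{For $x\geqslant 2$ one has}
\[
W=c_{0}x^{2}+O\bigl(x^{7/4}\bigr),\qquad c_{0}=\frac{13}{14}\,\frac{\zeta(2)}{\zeta(3)}\,\mathfrak S,
\]
\emph{where}
\begin{gather*}
\mathfrak S=\int_{0}^{1}du_{1}\int_{0}^{1}du_{2}\int_{0}^{1+u_{1}}dv_{1}\int_{0}^{1+u_{2}}\frac{\max(0,B_{+}-B_{-})}{v_{1}v_{2}}\,dv_{2},\\
B_{+}=\min\bigl(1,(u_{1}+v_{1})^{2},(u_{2}+v_{2})^{2}\bigr),\\
B_{-}=\max\bigl(u_{1}^{2},u_{2}^{2},(u_{1}-v_{1})^{2},(u_{2}-v_{2})^{2}\bigr).
\end{gather*}
\emph{Moreover, $\mathfrak S=2(\ln 2)^{2}$.}

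\medskip
\textsc{Remark.} The value of $\mathfrak S$ is due to the authors of \cite{BGM} and is quoted without proof in \cite{K}. We verify it in \S 5. It gives $c_{0}=1.221\ldots$; the figure $1.218\ldots$ in \cite{K} comes from a numerical approximation to $\mathfrak S$.

\medskip
Since $\alpha^{2}x\,\#D(x;\alpha)\leqslant W(2x)-W(x)$, we obtain the following.

\medskip
\textsc{Corollary.} \emph{If $x\geqslant2$ and $\alpha>0$, then}
\[
\#D(x;\alpha)\leqslant\frac{3c_{0}x}{\alpha^{2}}\bigl(1+O(x^{-1/4})\bigr).
\]

As in \cite{BGM} and \cite{K}, we regard $W$ as a number of solutions of
\[
m_{1}^{2}+k_{1}q_{1}=m_{2}^{2}+k_{2}q_{2}.
\]
Both papers fix $m_{1},m_{2},q_{1},q_{2}$ and count the points $(k_{1},k_{2})$ on a segment. The number of segments is of order $x^{2}$ and each brings an error $O(1)$, so an asymptotic formula requires cancellation between the errors. We fix only $q_{1},q_{2}$ and the difference $h=m_{2}-m_{1}$. The equation is still linear in the three remaining variables, and these range over a plane convex set. A typical such set contains about $x^{1/2}$ integer points, which can be counted with an error of about $x^{1/4}$. It is then enough to add the errors in absolute value. In the main term we keep $t=\sqrt d$ as the outer variable of integration. The sums over $q_{1}$ and $q_{2}$ then separate, and the domain need not be subdivided or truncated.

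Counting solutions one lattice at a time is a well-known method. J.L.~Thunder \cite{T} applied it to flag varieties, which include the variety $x_{1}y_{1}+x_{2}y_{2}+x_{3}y_{3}=0$. Lemma~1 below is classical (compare W.M.~Schmidt \cite[Lemma~2]{S}), and the averaging over shortest vectors in Lemma~2 is of the kind used by T.D.~Browning and D.R.~Heath-Brown \cite[\S 3]{BH}. We include proofs of both. All implied constants from here on are absolute.

\vspace{0.5cm}
\textbf{\S 2. Auxiliary lemmas.}
\vspace{0.3cm}

Let $f\colon\mathbb R\to[0,B]$ have bounded support and be first non-decreasing, then non-increasing. Comparison of a monotone sum with an integral gives
\begin{equation}\label{mon}
\sum_{j\in\mathbb Z}f(j\delta)=\frac1\delta\int_{\mathbb R}f(s)\,ds+O(B)\qquad(\delta>0).
\end{equation}

For a non-zero $\mathbf a\in\mathbb Z^{3}$, let $\lambda(\mathbf a)$ be the least Euclidean length of a non-zero integer vector orthogonal to $\mathbf a$.

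\medskip
\textsc{Lemma 1.} \emph{Let $\gamma$ be the greatest common divisor of the coordinates of a non-zero vector $\mathbf a\in\mathbb Z^{3}$, and let $b$ be a multiple of $\gamma$. Then $\lambda(\mathbf a)\leqslant2|\mathbf a|^{1/2}$, and every convex set $K$ of diameter at most $R$ in the plane $\mathbf a\cdot\mathbf y=b$ satisfies}
\[
\#(K\cap\mathbb Z^{3})=\frac{\gamma\area K}{|\mathbf a|}+O\Bigl(1+\frac{R}{\lambda(\mathbf a)}\Bigr).
\]

\textsc{Proof.} The integer points of the plane form a translate of the lattice $\Lambda=\{\mathbf y\in\mathbb Z^{3}:\mathbf a\cdot\mathbf y=0\}$. A basis of $\Lambda$ and an integer solution of $\mathbf a\cdot\mathbf y=\gamma$ together form a basis of $\mathbb Z^{3}$. They span a parallelepiped of volume $1$ and height $\gamma/|\mathbf a|$, so a fundamental cell of $\Lambda$ has area $A=|\mathbf a|/\gamma$. Write $\lambda=\lambda(\mathbf a)$. The open discs of radius $\lambda/2$ about the points of $\Lambda$ are disjoint. Hence $\pi\lambda^{2}/4\leqslant A$, which gives the first claim.

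The integer points of the plane lie on lines parallel to a shortest vector of $\Lambda$. On each line the points are $\lambda$ apart, and neighbouring lines are $\delta=A/\lambda\gg\lambda$ apart. Fix one of these lines, and let $\ell(s)\leqslant R$ be the length of the section of $K$ by the parallel line at signed distance $s$. The function $\ell$ is concave on an interval and zero outside it, so (\ref{mon}) applies. At most $1+R/\delta$ of our lines meet $K$. Therefore
\[
\#(K\cap\mathbb Z^{3})=\sum_{j\in\mathbb Z}\frac{\ell(j\delta)}{\lambda}+O\Bigl(1+\frac R\delta\Bigr)
=\frac{\area K}{A}+O\Bigl(1+\frac R\lambda\Bigr).\qquad\square
\]

\medskip
\textsc{Lemma 2.} \emph{For $R\geqslant1$ one has}
\[
\sum_{\mathbf a\in\mathbb Z^{3},\;0<|\mathbf a|\leqslant R}\frac1{\lambda(\mathbf a)}\ll R^{5/2}.
\]

\textsc{Proof.} Assign to each $\mathbf a$ a shortest non-zero integer vector $\mathbf v$ orthogonal to it. The coordinates of $\mathbf v$ have greatest common divisor $1$, and $|\mathbf v|\leqslant2\sqrt R$. The vectors $\mathbf a$ with a given $\mathbf v$ lie in a disc of radius $R$ in the plane $\mathbf v\cdot\mathbf y=0$. By Lemma~1 and the trivial bound $\lambda(\mathbf v)\geqslant1$, their number is at most $\pi R^{2}/|\mathbf v|+O(R)\ll R^{2}/|\mathbf v|$. Hence the sum is
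\[
\ll R^{2}\sum_{\mathbf v\in\mathbb Z^{3},\;0<|\mathbf v|\leqslant2\sqrt R}\frac1{|\mathbf v|^{2}}\ll R^{5/2}.\qquad\square
\]

In the last lemma $\varphi$ is Euler's function, and
\[
\eta(r)=\begin{cases}1,& r\text{ odd},\\ 0,& r\equiv2\pmod4,\\ 2,& r\equiv0\pmod4.\end{cases}
\]

\textsc{Lemma 3.} \emph{For integers $h$ and $q_{1},q_{2}\geqslant1$, put $\gamma=\gcd(2h,q_{1},q_{2})$. Let $w(h,q_{1},q_{2})$ be equal to $\gamma$ if $\gamma\mid h^{2}$, and to $0$ otherwise. Then, for any interval $J$ of finite length $|J|$,}
\begin{align*}
&\text{(a)}\quad\sum_{h\in J}w(h,q_{1},q_{2})=\sum_{r\mid q_{1},\;r\mid q_{2}}\varphi(r)\Bigl(\frac{\eta(r)}{r}\,|J|+O(1)\Bigr);\\
&\text{(b)}\quad\sigma:=\sum_{r=1}^{\infty}\frac{\eta(r)\varphi(r)}{r^{3}}=\frac{13}{14}\,\frac{\zeta(2)}{\zeta(3)}.
\end{align*}

\textsc{Proof.} We have
\[
w(h,q_{1},q_{2})=\sum_{r\mid\gamma}(-1)^{h(r+1)}\varphi(r).
\]
Indeed, if $h$ is even or $\gamma$ is odd, then $\gamma\mid h^{2}$, all signs are positive, and the sum is $\gamma$. If $h$ is odd and $\gamma$ is even, then $\gamma\nmid h^{2}$ and $\gamma\equiv2\pmod4$, so the terms cancel in pairs $r,2r$ with $r$ odd.

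Now fix a common divisor $r$ of $q_{1},q_{2}$ and sum $(-1)^{h(r+1)}$ over all $h\in J$ with $r\mid2h$. For odd $r$ this counts the multiples of $r$ in $J$. For $4\mid r$ it counts the multiples of $r/2$, all of which are even. For $r\equiv2\pmod4$ the signs alternate. In each case the result is $\eta(r)|J|/r+O(1)$, which proves (a).

The Euler products of $\sigma$ and of $\sum_{r}\varphi(r)r^{-3}=\zeta(2)/\zeta(3)$ differ only at the prime $2$. There the factors are $1+\sum_{j\geqslant2}4^{-j}=13/12$ and $1+\frac12\sum_{j\geqslant1}4^{-j}=7/6$, respectively. This proves (b). $\square$

\vspace{0.5cm}
\textbf{\S 3. Transformation of the sum $\boldsymbol W$.}
\vspace{0.3cm}

Put $P=\sqrt x$. For real $q,t>0$, consider the (possibly empty) interval
\[
I(q,t)=\{m\in\mathbb R:\ |q-t|<m<t\}.
\]
Its length is $q\,\omega(q/t)$, where
\[
\omega(v)=\max\bigl(0,\min(1,2/v-1)\bigr),\qquad c:=\int_{0}^{\infty}\omega(v)\,dv=2\ln2.
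\]
If $m,k$ are real and $t^{2}=m^{2}+kq$, then
\begin{equation}\label{eqv}
\begin{split}
m\in I(q,t)\ &\Longleftrightarrow\ m>0,\ \ \max\bigl(m^{2},(q-m)^{2}\bigr)<t^{2}<(q+m)^{2}\\
&\Longleftrightarrow\ k>0,\ \ |k-q|<2m.
\end{split}
\end{equation}
Thus, as observed in \cite{BGM}, $g(d)$ counts the triples of positive integers $(m,q,k)$ with $m^{2}+kq=d$ and $|k-q|<2m$. Write two triples belonging to the same $d$ as $(m,q_{1},k_{1})$ and $(m+h,q_{2},k_{2})$. Then
\begin{equation}\label{WK}
W=\sum_{q_{1},q_{2}\geqslant1}\;\sum_{h\in\mathbb Z}\#(K\cap\mathbb Z^{3}),
\end{equation}
where $K=K(h,q_{1},q_{2})$ is the set of real points $\mathbf y=(m,k_{1},k_{2})$ of the plane
\begin{equation}\label{plane}
\mathbf a\cdot\mathbf y=h^{2},\qquad\mathbf a=(-2h,q_{1},-q_{2}),
\end{equation}
that satisfy
\[
k_{1},k_{2}>0,\quad|k_{1}-q_{1}|<2m,\quad|k_{2}-q_{2}|<2(m+h),\quad m^{2}+k_{1}q_{1}\leqslant x.
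\]
Each of these inequalities defines a convex set, so $K$ is convex.

Take $m$ and $t=(m^{2}+k_{1}q_{1})^{1/2}$ as coordinates on $K$. By (\ref{eqv}), they range over the set
\[
\Omega=\{(m,t):\ 0<t\leqslant P,\ \ m\in I(q_{1},t),\ \ m+h\in I(q_{2},t)\}.
\]
In particular, $K$ is empty unless $q_{1},q_{2}\leqslant2P$ and $|h|\leqslant P$. In this range $|\mathbf a|\leqslant4P$, and $K$ lies in the cube $[0,4P]^{3}$. Projection of the plane (\ref{plane}) onto the $(m,k_{1})$-plane multiplies areas by $q_{2}/|\mathbf a|$, and $dm\,dk_{1}=(2t/q_{1})\,dm\,dt$. Hence
\[
\frac{\area K}{|\mathbf a|}=\frac1{q_{1}q_{2}}\iint_{\Omega}2t\,dm\,dt.
\]
If $\gcd(2h,q_{1},q_{2})$ divides $h^{2}$, we apply Lemma~1. Otherwise the plane (\ref{plane}) has no integer points. In both cases
\[
\#(K\cap\mathbb Z^{3})=\frac{w(h,q_{1},q_{2})}{q_{1}q_{2}}\iint_{\Omega}2t\,dm\,dt+O\Bigl(1+\frac{P}{\lambda(\mathbf a)}\Bigr).
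\]
We insert this into (\ref{WK}) for $q_{1},q_{2}\leqslant2P$, $|h|\leqslant P$. Different triples $(h,q_{1},q_{2})$ give different vectors $\mathbf a$, so by Lemma~2 the remainders total $O(P^{3}+P\cdot P^{5/2})$. Consequently
\begin{equation}\label{W}
W=W_{0}+O\bigl(x^{7/4}\bigr),\qquad W_{0}=\int_{0}^{P}2t\,F(t)\,dt,
\end{equation}
where
\[
F(t)=\sum_{q_{1},q_{2}\leqslant2P}\frac1{q_{1}q_{2}}\int_{I(q_{1},t)}\biggl(\;\sum_{h:\ m+h\in I(q_{2},t)}w(h,q_{1},q_{2})\biggr)dm.
\]
The condition $|h|\leqslant P$ holds automatically in the inner sum.

\vspace{0.5cm}
\textbf{\S 4. Evaluation of $\boldsymbol{W_{0}}$.}
\vspace{0.3cm}

Let $0<t\leqslant P$. In $F(t)$, the variables $m$ and $h$ run over intervals of lengths $q_{1}\omega(q_{1}/t)$ and $q_{2}\omega(q_{2}/t)$. Lemma~3(a) therefore gives
\[
F(t)=\sum_{r\leqslant2P}\varphi(r)\sum_{\substack{q_{1}\leqslant2P\\ r\mid q_{1}}}\omega\Bigl(\frac{q_{1}}t\Bigr)\sum_{\substack{q_{2}\leqslant2P\\ r\mid q_{2}}}\biggl(\frac{\eta(r)}r\,\omega\Bigl(\frac{q_{2}}t\Bigr)+O\Bigl(\frac1{q_{2}}\Bigr)\biggr).
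\]
The function $\omega(v)$ is non-increasing for $v>0$, does not exceed $1$ and vanishes for $v\geqslant2$. Extend it by zero to $v\leqslant0$ and use (\ref{mon}). For $r\leqslant2P$ we find
\[
\sum_{\substack{q\leqslant2P\\ r\mid q}}\omega\Bigl(\frac qt\Bigr)=\frac{ct}r+O(1)\ll\frac Pr,\qquad\text{while}\qquad\sum_{\substack{q\leqslant2P\\ r\mid q}}\frac1q\ll\frac{\ln x}r.
\]
Hence
\[
F(t)=\sum_{r\leqslant2P}\varphi(r)\biggl(\frac{\eta(r)\,c^{2}t^{2}}{r^{3}}+O\Bigl(\frac{P\ln x}{r^{2}}\Bigr)\biggr)=\sigma c^{2}t^{2}+O\bigl(P(\ln x)^{2}\bigr),
\]
since the terms with $r>2P$ contribute $O(1/P)$ to $\sigma$. Integrating over $t$, we get
\begin{equation}\label{W0}
W_{0}=\frac{\sigma c^{2}}2\,x^{2}+O\bigl(x^{3/2}(\ln x)^{2}\bigr).
\end{equation}

\vspace{0.3cm}
\textbf{\S 5. The integral $\boldsymbol{\mathfrak S}$.}
\vspace{0.3cm}

It remains to check that $\mathfrak S=c^{2}/2$. Let $u_{i},v_{i}>0$. The quantity $\max(0,B_{+}-B_{-})$ is the integral of $2t$ over those $t>0$ for which $B_{-}<t^{2}<B_{+}$. By (\ref{eqv}), the last condition means that
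\[
t<1,\qquad u_{1}\in I(v_{1},t),\qquad u_{2}\in I(v_{2},t).
\]
These relations already force $u_{i}<1$ and $v_{i}<1+u_{i}$, so the upper limits in the definition of $\mathfrak S$ may be replaced by $\infty$. The integrand is non-negative, and we may integrate over $t$ last:
\[
\mathfrak S=\int_{0}^{1}2t\biggl(\int_{0}^{\infty}\frac{|I(v,t)|}{v}\,dv\biggr)^{2}dt=\int_{0}^{1}2t\,(ct)^{2}\,dt=\frac{c^{2}}2=2(\ln2)^{2}.
\]
Together with (\ref{W}), (\ref{W0}) and Lemma~3(b), this completes the proof of the Theorem. $\square$

\renewcommand{\refname}{\normalsize References}
\begin{thebibliography}{9}

\bibitem{H} D.R.~Hickerson, Length of period of simple continued fraction expansion of $\sqrt d$, \emph{Pacific J. Math.} \textbf{46} (1973), 429--432.

\bibitem{BGM} F.~Battistoni, L.~Greni\'e, G.~Molteni, The first and second moment for the length of the period of the continued fraction expansion for $\sqrt d$, \emph{Mathematika} \textbf{70}:4 (2024); arXiv:2401.13118.

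\bibitem{RS} A.M.~Rockett, P.~Sz\"usz, On the lengths of the periods of the continued fractions of square-roots of integers, \emph{Forum Math.} \textbf{2} (1990), 119--123.

\bibitem{K} M.A.~Korolev, An upper bound for the second moment of the length of the period of the continued fraction expansion for $\sqrt d$, arXiv:2403.08616. Journal version: On the period of the continued fraction expansion for $\sqrt d$, \emph{Izv. Math.} \textbf{89}:1 (2025), 26--49.

\bibitem{BC} S.~Bettin, V.~Chandee, Trilinear forms with Kloosterman fractions, \emph{Adv. Math.} \textbf{328} (2018), 1234--1262.

\bibitem{T} J.L.~Thunder, Asymptotic estimates for rational points of bounded height on flag varieties, \emph{Compositio Math.} \textbf{88} (1993), 155--186.

\bibitem{S} W.M.~Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, \emph{Duke Math. J.} \textbf{35} (1968), 327--339.

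\bibitem{BH} T.D.~Browning, D.R.~Heath-Brown, Density of rational points on a quadric bundle in $\mathbb P^{3}\times\mathbb P^{3}$, \emph{Duke Math. J.} \textbf{169} (2020), 3099--3165; arXiv:1805.10715.

\end{thebibliography}

\end{document}
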